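# The Complexity of Symmetric Common-Payoff Games with Few Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computing a symmetric Nash equilibrium of a symmetric bimatrix game with common payoffs is CLS-complete. We study how the complexity of this problem depends on the number of equilibria. First, we give a parsimonious reduction to it from End-of-Potential-Line. Consequently, the problem remains hard under cryptographic assumptions when the symmetric equilibrium is unique. Equivalently, it is hard to minimize a quadratic function whose global minimizer is its only Karush–Kuhn–Tucker (KKT) point. Second, we prove that solutions of total search problems cannot be isolated: no black-box reduction, even a randomized and adaptive one, takes End-of-Potential-Line with $k$ lines to total search problems with fewer than $k$ solutions. This separates UPPAD, the class that captures unique Nash equilibria, from PPAD in the black-box model, answering a question of Ghosh, Goldberg, and Hollender. Together, the two results yield an infinite hierarchy of classes of bimatrix games of intermediate complexity.

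## 1 Introduction

Two objections are commonly raised against the Nash equilibrium as a prediction of play. A game may have many equilibria, so that the players do not know which one to aim for. And an equilibrium may be hard to find: computing one is PPAD-complete, even with two players [5, 7]. It is natural to ask whether the second problem is a symptom of the first.

Symmetric games with common payoffs are a good test case. Their symmetric equilibria are the KKT points of a quadratic program over a simplex [19], so the players are simply climbing a shared objective. Building on the hardness of box-constrained quadratic programs [10], Ghosh and Hollender [15] showed that finding such an equilibrium is CLS-complete. This was the first natural class of bimatrix games with a complexity between P and PPAD. Their reduction gives no control over the number of equilibria. If there is only one, then the objective has no spurious local optimum and no saddle point, and one might hope for an efficient algorithm.

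For general bimatrix games, Ghosh, Goldberg, and Hollender [14] recently proved that computing a unique equilibrium is complete for a promise class UPPAD, which is hard under cryptographic assumptions. Their games do not have common payoffs. Their first open problem asks whether UPPAD equals PPAD, or whether the two can be separated in the black-box model. For NP, the corresponding question is settled by the isolation theorem of Valiant and Vazirani [22]: up to randomized reductions, uniqueness does not help.

**Our contribution.** We show that uniqueness does not make equilibria easy to find, but that it does make them easier, in the black-box sense.

Our first result is a reduction from End-of-Potential-Line (EOPL) to symmetric common-payoff games that puts the solutions in *bijection* with the symmetric equilibria (Theorem 1). Computing a unique symmetric equilibrium is therefore hard for PromiseUEOPL (Theorem 2). The same holds for global minimization of a quadratic program with exactly one KKT point. The reduction also gives a short, direct proof that KKT points of quadratic programs are CLS-hard.

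Our second result is that there is no black-box analogue of the Valiant–Vazirani theorem for these problems (Theorem 5). An EOPL instance with $k$ lines cannot be solved with the help of any total search problems that have fewer than $k$ solutions. This holds for randomized Turing reductions, and for $k$ up to exponential size. In particular, none of PPAD, CLS and UEOPL is contained in UPPAD in the black-box model.

Combining the two results gives a threshold and a hierarchy (Theorem 3). For games with $N$ actions, the problem is CLS-complete if $2^{N^\delta}$ symmetric equilibria are allowed, for any fixed $\delta>0$. It is not CLS-complete with $2^{N^{o(1)}}$ equilibria, and the games with at most $1,3,7,15,\dots$ equilibria are strictly increasing in difficulty, unless inclusions hold that are false in the black-box model. This is the same kind of evidence as that for CLS $\ne$ PPAD. An unconditional separation is out of reach, since it would imply P $\neq$ NP.

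**Potential lines.** The class CLS [8] equals PPAD $\cap$ PLS [9], and EOPL is complete for it [16]. An EOPL instance consists of disjoint paths along which a potential increases. The promise that there is a single path defines PromiseUEOPL, and accepting evidence of a second path as a solution defines UEOPL [11]. PromiseUEOPL contains the P-matrix linear complementarity problem [11]. It is hard assuming subexponentially secure indistinguishability obfuscation and one-way functions [3, 18].

**Further related work.** CLS-completeness has been extended to network coordination and network congestion games [1]. The open problem of [15] on sparse win-lose games was resolved in [2].

Our reduction uses several known ideas. Representing a line by a valley in a sloping landscape goes back to [18, 9]. Simulating truncated gates by quadratic terms, so that the KKT conditions perform backpropagation, is due to [10]. Bit extraction is from [5, 7], and the soft upper bounds and slack variable used to reach the simplex are from [15]. What is new is a landscape with exactly one critical point per solution, and a simulation that preserves these points exactly.

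On the lower-bound side, the classical decision-tree argument for NP $\cap$ co-NP [4] already rules out deterministic many-one reductions that produce a unique solution on every input. It does not cover randomized reductions, or reductions from promise problems. Rosen, Segev, and Shahaf [20] showed that hard instances built from one-way functions in a black-box way must have many solutions. Fleming et al. [12] showed that UEOPL is easy in the black-box random oracle model.

**Outline.** Section 2 contains the definitions. Section 3 states the results for games and derives them from two technical theorems. Section 4 gives the parsimonious reduction to quadratic programs, and Section 5 proves that isolation is impossible.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$ and $z^+=\max(z,0)$. Numbers are rational and given in binary.

### 2.1 Game Theory: Symmetric Common-Payoff Games

A *symmetric common-payoff game* is given by a symmetric matrix $A\in[0,1]^{N\times N}$. If the two players choose actions $i$ and $j$, both receive $A_{ij}$. A probability vector $x$ is a *symmetric equilibrium* if $x_i>0$ implies $(Ax)_i=\max_j(Ax)_j$.

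### 2.2 Optimization: KKT Points

Let $\Phi$ be a quadratic polynomial to be minimized. A point $v\ge0$ is a *KKT point on the orthant* if $\partial_i\Phi(v)\ge0$ for all $i$, with equality when $v_i>0$. A point of the simplex $\{v\ge0:\sum_iv_i=R\}$ is a *KKT point on the simplex* if, for some $\nu$, we have $\partial_i\Phi(v)\ge\nu$ for all $i$, with equality when $v_i>0$.

We use the following standard consequence of Hoffman's bound and Cramer's rule [17, 21].

**Fact 1.** *There is a polynomial $P$ such that the following holds. If a point satisfies a system of linear inequalities of bit size $\ell$ up to an error $\varepsilon\le2^{-P(\ell)}$, then the system has an exact solution within distance $2^{P(\ell)}\varepsilon$ of that point.*

### 2.3 Total Search: End-of-Potential-Line

**Definition 1.** An instance of EOPL has $L=2^h\ge2$ *layers* and *labels* in $\{-1,1\}^m$. Given a position $(t,v)$, with $t\in[L]$ and $v$ a label, a Boolean circuit says whether it is a *node*. If so, the circuit gives the label of its predecessor in layer $t-1$ and of its successor in layer $t+1$. A missing neighbor is denoted by the zero vector.

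Pointers that are not reciprocated are discarded, and layer 1 contains exactly one node, the *start*. The nodes thus form disjoint paths, called *lines*. A solution is a *sink*, meaning a node without successor, or a *source*, meaning a node other than the start without predecessor. An isolated node counts once in each of its roles.

An instance with $k$ lines has $2k-1$ solutions. The formulation with an explicit potential is brought into this form by subdividing edges.

**Fact 2** ([16, 11]). *EOPL is CLS-complete. Under the promise that there is one line, it is PromiseUEOPL-complete.*

We write $\mathrm{TFNP}[k]$ for the class of promise problems that reduce to a TFNP problem in such a way that the resulting instances have at most $k$ solutions. The bound $k$ may depend on the instance size. UPPAD is the class of promise problems that reduce to End-of-Line with exactly one solution [14], so $\mathrm{UPPAD}\subseteq\mathrm{TFNP}[1]$.

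## 3 The Complexity of Games with Few Equilibria

Our main result for games is the following.

**Theorem 1.** *Given an EOPL instance, one can construct in polynomial time a symmetric common-payoff game whose symmetric equilibria are in bijection with the solutions of the instance. The bijection and its inverse are computable in polynomial time.*

**Remark 1.** We state our results for exact equilibria. By Fact 1, a well-supported $\varepsilon$-equilibrium with sufficiently small inverse-exponential $\varepsilon$ can be rounded to an exact one, so the hardness results extend to that setting. For inverse-polynomial $\varepsilon$, gradient descent finds an approximate equilibrium in polynomial time [15].

*Proof.* Theorem 4, proved in the next section, gives a quadratic program on a simplex whose KKT points are in such a bijection with the solutions. Rescale the simplex so that $\sum_ix_i=1$, and multiply the lower-order terms by powers of $\sum_ix_i$. The objective becomes $-x^\intercal Ax$ for a symmetric matrix $A$. Its KKT conditions say that $(Ax)_i$ is maximal on the support of $x$, which is the equilibrium condition. Shifting and scaling the entries of $A$ into $[0,1]$ does not change the equilibria. ∎

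### 3.1 Consequences for Games with a Bounded Number of Equilibria

Theorem 1 and Fact 2 immediately give the following.

**Theorem 2.** *Computing the symmetric equilibrium of a symmetric common-payoff game that has exactly one is PromiseUEOPL-hard. So is minimizing a quadratic function over a simplex, under the promise that it has exactly one KKT point.*

Let $\mathrm{Game}[k]$ be the problem of finding a symmetric equilibrium of a symmetric common-payoff game with $N$ actions, promised to have at most $k=k(N)$ of them.

**Theorem 3.**

1. *For every $\delta>0$, $\mathrm{Game}[2^{N^\delta}]$ is CLS-complete.*
2. *If $\mathrm{Game}[k]$ is CLS-hard for some $k=2^{N^{o(1)}}$, then $\mathrm{CLS}\subseteq\mathrm{TFNP}[2^{N^{o(1)}}]$.*
3. *If $\mathrm{Game}[2k-1]$ reduces to $\mathrm{Game}[k-1]$ for a constant $k\ge2$, then EOPL with $k$ lines lies in $\mathrm{TFNP}[k-1]$.*
4. *In the black-box model, the conclusions of (2) and (3) are false, and none of PPAD, CLS and UEOPL is contained in UPPAD. Moreover, for every constant $k\ge2$, End-of-Line with $2k-1$ solutions does not reduce to End-of-Line with at most $2k-3$ solutions. All of this holds even for randomized Turing reductions.*

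*Proof.* (1) Membership is shown in [15]. The game of Theorem 1 has at most $2^{m+1}L$ symmetric equilibria. Add polynomially many new actions, with payoff $-1$ against old actions and $-2$ against new ones, and rescale. The new actions are strictly dominated, so $N$ grows while the equilibria stay the same.

(2), (3) Suppose that a game has finitely many symmetric equilibria. Each is then the unique solution of the system of linear constraints associated with its support, and so it has polynomial bit size. Hence $\mathrm{Game}[k]\in\mathrm{TFNP}[k]$. This gives (2), and with Theorem 1 it gives (3).

(4) We apply Theorem 5, which is stated and proved in Section 5. An efficient reduction from instances with parameter $n$ produces instances of size $N=\mathrm{poly}(n)$. Since $2^{N^{o(1)}}<2^{n/4}$ for large $n$, the theorem with $k=\lfloor2^{n/4}\rfloor$ refutes the conclusion of (2). With constant $k$ it refutes that of (3).

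With $k=2$ it shows that none of the three classes is contained in $\mathrm{TFNP}[1]$. Indeed, every solution of the End-of-Line, EOPL or UEOPL problem on the instances of Theorem 5 contains a sink or a node outside the line of the start.

Finally, those instances are End-of-Line instances with $2k-1$ solutions. An End-of-Line instance with at most $2k-3$ solutions has at most $k-1$ sinks, and finding a sink is itself a total search problem. ∎

## 4 A Parsimonious Reduction to Quadratic Programs on the Simplex

**Theorem 4.** *Given an EOPL instance, one can construct in polynomial time a quadratic program on a simplex whose KKT points are in bijection with the solutions of the instance. The bijection and its inverse are computable in polynomial time.*

The proof passes through circuits that compute piecewise linear functions. Lemma 1 turns such a circuit into a quadratic program, and Lemma 3 provides the circuit.

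### 4.1 From Circuits to Quadratic Programs

A *ReLU circuit* has an input $u$ in a box in $\mathbb R^d$, and gates $1,\dots,G$. Gate $i$ has an input $a_i$, which is an affine function of $u,p_1,\dots,p_{i-1}$, and an output $p_i=a_i^+$. The output $f$ of the circuit is an affine function of $(u,p)$.

Given *slopes* $\sigma\in[0,1]^G$, define, in decreasing order of $i$,
$$
b_i=\frac{\partial f}{\partial p_i}+\sum_{j>i}\mu_j\frac{\partial a_j}{\partial p_i},\qquad \mu_i=\sigma_ib_i,\qquad\text{and then}\qquad g=\frac{\partial f}{\partial u}+\sum_j\mu_j\frac{\partial a_j}{\partial u}. \tag{1}
$$
We call $g$ the *formal gradient*. It is the result of the chain rule when gate $i$ is assigned the derivative $\sigma_i$. The slopes are *admissible* at $u$ if $\sigma_i=1$ whenever $a_i>0$, and $\sigma_i=0$ whenever $a_i<0$.

**Definition 2.** A point $u$ is *critical* if there are admissible slopes such that $u_j$ is at its lower bound whenever $g_j>0$, and at its upper bound whenever $g_j<0$.

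At a given point, call a gate *positive*, *negative* or *zero* according to the sign of its input. Substitute $p_i=a_i$ for the positive gates and $p_i=0$ for the negative ones. The output, and the inputs of the zero gates, become affine functions $\tilde f$ and $\tilde a_i$ of $u$ and of the outputs of zero gates. A zero gate is *relevant* if its output has a nonzero coefficient in $\tilde f$, or in $\tilde a_j$ for some relevant $j$.

**Definition 3.** A critical point is *regular* if it lies in the interior of the box and:

- (R1) the vectors $\partial\tilde a_i/\partial u$ of the relevant gates form a basis of $\mathbb R^d$;
- (R2) for some admissible slopes with $g=0$, every relevant gate has $0<\sigma_i<1$ and $b_i\neq0$.

We record two properties of a regular point. First, by (R1) it solves a nonsingular linear system, so it has polynomial bit size.

Second, consider any admissible slopes. Downward induction shows that $b_i=\mu_i=0$ for every irrelevant zero gate. Therefore
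$$g=\frac{\partial\tilde f}{\partial u}+\sum_{i\text{ relevant}}\mu_i\frac{\partial\tilde a_i}{\partial u}.$$
By (R1), the equation $g=0$ determines $\mu_i$ for the relevant gates. By (1), it then determines all of $b$ and $\mu$.

**Lemma 1.** *Given a ReLU circuit all of whose critical points are regular, one can construct in polynomial time a quadratic program on a simplex whose KKT points are in bijection with the critical points. The KKT point can be computed from the critical point in polynomial time, and it determines the critical point up to an error of $1/100$.*

*Proof.* Translate the box to $\prod_j[0,U_j]$. We use nonnegative variables $u,\bar u\in\mathbb R^d$ and $p,q\in\mathbb R^G$, and minimize
$$
\Phi=f(u,p)+\frac w2\sum_i\Big[(p_i-q_i-a_i)^2+2p_iq_i\Big]+\frac w2\sum_j(u_j+\bar u_j-U_j)^2 ,
$$
where $w$ is a large number with polynomially many bits. We first work on the orthant.

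*Step 1: the KKT conditions.* Put $\mu_i=-w(p_i-q_i-a_i)$, and define $b$ and $g$ from $\mu$ as in (1). Then
$$
\partial_{q_i}\Phi=w(q_i+a_i),\qquad \partial_{p_i}\Phi=w(p_i-a_i)+b_i,\qquad \partial_{u_j}\Phi=g_j+w(u_j+\bar u_j-U_j).
$$
The KKT conditions for $q$, $p$ and $\bar u$ are therefore
$$
q_i=(-a_i)^+,\qquad p_i=(a_i-b_i/w)^+,\qquad \bar u_j=(U_j-u_j)^+. \tag{2}
$$
They imply
$$
\mu_i=w\big(a_i^+-(a_i-b_i/w)^+\big)=\sigma_ib_i , \tag{3}
$$
where $\sigma_i$ is the fraction of the interval between $a_i$ and $a_i-b_i/w$ that lies above zero. If $b_i=0$, we let $\sigma_i$ be 1 when $a_i>0$, and 0 otherwise.

Thus $g$ is the formal gradient for $\sigma$. In particular, all $|b_i|$ and $|g_j|$ are at most a computable number $\beta$ that does not depend on $w$. The conditions for $u$ say that $u_j=0$ if $g_j>0$, that $u_j=U_j+|g_j|/w$ if $g_j<0$, and that $u_j\le U_j$ if $g_j=0$.

*Step 2: every KKT point is near a critical point.* Given a KKT point, with its $\sigma$ and $g$, consider the following linear system in $(u,p)$:

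- $u$ lies in the box, with $u_j=0$ if $g_j>0$ and $u_j=U_j$ if $g_j<0$;
- $a_i\ge0$ and $p_i=a_i$ if $\sigma_i>0$;
- $a_i\le0$ and $p_i=0$ if $\sigma_i<1$.

The KKT point satisfies this system up to an error of $\beta/w$, and the bit size of the system does not depend on $w$. By Fact 1, for large $w$ there is an exact solution $(u^*,p^*)$ within distance $2^{\mathrm{poly}}/w$. The vector $p^*$ is the evaluation of the circuit at $u^*$, and $\sigma$ shows that $u^*$ is critical.

Regular points have polynomial bit size. Hence their nonzero gate inputs, their distances to the boundary, and their distances to each other are all at least $2^{-\mathrm{poly}}$. We choose $w$ so that all the errors in Steps 2 and 3 are much smaller than this, and smaller than $1/100$.

*Step 3: exactly one KKT point is near each critical point.* Fix a critical point $u^*$, and classify the gates at $u^*$. Consider a KKT point that Step 2 assigns to $u^*$. Its slopes are admissible at $u^*$, and $g=0$ because $u^*$ is interior. So $b$ and $\mu$ take the uniquely determined values described before the lemma. Equations (2) and (3) now give:

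- $p_i=a_i-b_i/w$ for a positive gate;
- $p_i=0$ for a negative gate;
- $p_i=a_i^+$ for an irrelevant zero gate;
- $(a_i,p_i)=(\mu_i/w,\,0)$ for a relevant gate with $b_i>0$;
- $(a_i,p_i)=((b_i-\mu_i)/w,\,-\mu_i/w)$ for a relevant gate with $b_i<0$.

The last two cases use $0<\mu_i/b_i<1$, which holds by (R2).

Substitute the first two cases into the inputs of the relevant gates. Each such input becomes $\tilde a_i$ plus a known constant of size at most $2^{\mathrm{poly}}/w$, and it does not involve any irrelevant zero gate. By (R1), the last two cases are then a nonsingular linear system for $u$. This determines $u$, then $p$ gate by gate, and finally $q$ and $\bar u$.

Conversely, define a point by these equations. It is within $2^{\mathrm{poly}}/w$ of $(u^*,p^*)$. So $u$ is interior, and for the positive and negative gates both $a_i$ and $a_i-b_i/w$ have the same sign as the gate input at $u^*$. Hence (2) and (3) hold with the prescribed $b$ and $\mu$, and $g=0$. The point is a KKT point.

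*Step 4: the simplex.* Write $v=(u,\bar u,p,q)$, and let $wQ(v)$ be the homogeneous quadratic part of $\Phi$. Each of its terms is nonnegative on the orthant.

If $v\ge0$ and $Q(v)\le1$, then $u$ and $\bar u$ are bounded by 2. By induction on $i$, both $|p_i-q_i|$ and $p_iq_i$ are at most $2^{\mathrm{poly}}$. Therefore $Q(v)\ge2^{-\mathrm{poly}}\|v\|^2$ on the orthant. We can thus compute $R$ such that
$$
v\cdot\nabla\Phi(v)>0\qquad\text{whenever } v\ge0 \text{ and } \textstyle\sum_iv_i\ge R. \tag{4}
$$

Add a variable $z\ge0$ that does not occur in $\Phi$, and impose $\sum_iv_i+z=R$. At a KKT point on this simplex, the condition for $z$ gives $\nu\le0$. If $z=0$, then $v\cdot\nabla\Phi(v)=\nu R\le0$, contradicting (4). So $z>0$ and $\nu=0$, and $v$ is a KKT point on the orthant.

Conversely, a KKT point on the orthant has $v\cdot\nabla\Phi(v)=0$. By (4) it satisfies $\sum_iv_i<R$, so it extends uniquely to a KKT point on the simplex. ∎

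### 4.2 From Lines to Circuits

The inputs of the circuit are two *registers* $x,y\in[-2,2]^m$ and a *time* $s\in[7,10L+8]$. The idea is as follows. The background slopes down towards earlier times. Each node $(t,v)$ creates a well that exists around time $10t$ and deepens as time passes. In this well one register holds $v$, while the other moves from the label of the predecessor to the label of the successor. The registers swap roles in each layer, so consecutive wells of a line join into a valley. A valley ends in a minimum at its sink, and begins with a saddle at its source.

We use the building blocks
$$|z|=2z^+-z,\qquad \min(z,z')=z-(z-z')^+,\qquad \mathrm{step}(z)=(z+\tfrac12)^+-(z-\tfrac12)^+ .$$
The formal gradient of a minimum or maximum is a convex combination of the formal gradients of the arguments that attain it. We call the coefficients *weights*.

A step always takes values in $[0,1]$. It is *saturated* if $|z|>\frac12$. In that case its value is 0 or 1, neither of its gates is zero, and its formal gradient vanishes. We simulate Boolean circuits using $1-z$ for NOT and $\mathrm{step}(2z+2z'-3)$ for AND. On Boolean inputs, all these steps are saturated.

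Let $K=200L$. For each parity $c\in\{0,1\}$ we build a subcircuit $W_c$. Its *own* register $r$ is $x$ if $c=1$, and $y$ if $c=0$. The other register is denoted by $r'$.

1. Let $s'=s+10-10c$. Starting from $\rho=s'$, for $i=h-1,\dots,0$ compute $e_i=\mathrm{step}(\rho-20\cdot2^i)$ and subtract $20\cdot2^ie_i$ from $\rho$. Put $t=c+2\sum_i2^ie_i$ and $\theta=s-10t$. We always have $0\le t\le2L$.
2. Starting from $s'$, apply the maps $z\mapsto|z-10L/2^i|$ for $i=0,\dots,h$. The result $\tau$ is exactly the distance from $s'$ to $10+20\mathbb Z$.
3. Simulate the circuit of the instance on the bits $e_i$ and $\mathrm{step}(r_i)$, treating layers outside $[L]$ as empty. This gives a flag $\alpha\in[0,1]$ that says whether the position is a node. It also gives the predecessor label $\pi$ and the successor label $\xi$, through bits with $\pi_i=\pi_i'-\pi_i''$ and $\xi_i=\xi_i'-\xi_i''$.
4. Compute the target of the other register,
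$$
\begin{aligned}
Y_i={}&\mathrm{step}(\theta+20\xi_i'-20)-\mathrm{step}(\theta+20\xi_i''-20)\\
&+\mathrm{step}(-\theta+20\pi_i'-20)-\mathrm{step}(-\theta+20\pi_i''-20).
\end{aligned}
$$
5. Output
$$
W_c=-s-t+K\Big[(-6-\theta)^++(\theta-6)^++\sum_i\big||r_i|-1\big|+\sum_i|r_i'-Y_i|+(1-\alpha)+(\tau-7)^+\Big].
$$

Let $v_1$ be the label of the start, and let $\ell=\|x-v_1\|_1+\|y\|_1$, so that $\ell\le5m$. The background and the output of the circuit are
$$
B=\max\Big(s,\;7+\frac{\ell}{5m}\Big),\qquad f=\min\big(B,\min(W_0,W_1)\big).
$$

Suppose that $\tau<8$ and that every $r_i$ is within $\frac14$ of $\pm1$. Then all steps in items 1 and 3 are saturated. The number $t$ is the integer of parity $c$ with $|s-10t|=\tau$, and the subcircuit reads the position $(t,v)$ with $v=\mathrm{sign}(r)$. Moreover,
$$Y=(1-\mathrm{step}(\theta))\,\pi+\mathrm{step}(\theta)\,\xi .$$
The formal gradient of $Y$ has only an $s$-component, and it vanishes if $|\theta|>\frac12$.

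The *center* of the well is the register value given by $r=v$ and $r'=Y$. If in addition $(t,v)$ is a node and $|\theta|<7$, then
$$
W_c=\varphi_t(s)+K\,\|(x,y)-\text{center}\|_1,\qquad \varphi_t(s)=-s-t+K(-6-\theta)^++K(\theta-6)^+ . \tag{5}
$$
We say that $W_c$ is *open* at a point if $W_c\le B$ there. Only open wells can have positive weight in $f$.

**Lemma 2.** *(a) If $W_c$ is open, then it reads a node, $|\theta|<7$, equation (5) holds, and $(x,y)$ is within $\frac14$ of its center. (b) If both wells are open, then their nodes are joined by an edge, both have $|\theta|>3$, and their centers coincide.*

*Proof.* (a) All terms in the bracket defining $W_c$ are nonnegative. Since $B\le10L+8$, the bracket of an open well is at most $(22L+16)/K<\frac14$. The terms $(\tau-7)^+$ and $||r_i|-1|$ are computed exactly at every point, so the situation described above applies. The remaining terms give $\alpha=1$, $|\theta|<7$, and the bound on the distance.

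(b) The two layers have different parities and both have $|\theta|<7$. So they are $t$ and $t+1$, with $\theta>3$ for the first and $\theta<-3$ for the second. Both centers are then integral, and they are within $\frac12$ of each other, so they are equal. Hence the successor label of the first node is the label of the second. ∎

**Lemma 3.** *The circuit has exactly one critical point for each solution of the instance, and no others. All of them are regular.*

*Proof.* We first name the points.

- For a sink $(t,v)$, take $r=v$, $r'=0$ and $s=10t+6$.
- For a source $(t,v)$, take $r=v$, $r'=0$ and the unique $s\in(10t-7,10t-6)$ with $\varphi_t(s)=s$.

The latter time exists and is unique because the equation reads $K(-6-\theta)=2s+t$, and $0<2s+t<K$.

*There are no other critical points.* Consider a critical point, together with slopes that witness this.

Suppose first that neither well has positive weight, so that $g$ is a formal gradient of $B$. If the $\ell$-branch of $B$ has positive weight, criticality in the registers forces $\ell=0$, and then $s=7$ because this branch attains the maximum. Otherwise $g_s=1$, which forces $s=7$, and then $\ell=0$ because the other branch attains the maximum. At this point, however, $W_1=-8<B$. So $B$ has weight zero, a contradiction.

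Hence some well has positive weight. By Lemma 2, all wells with positive weight have the same center, and $(x,y)$ is in the interior of its box. If the $\ell$-branch has positive weight, then $s\le8$. In that case the open well belongs to the start, and its center $(v_1,0)$ is also the minimizer of $\ell$.

Suppose that some register coordinate differs from the center. Then all its nonzero contributions to $g$ have the same sign, and at least one is nonzero. This is impossible at an interior coordinate. So $(x,y)$ equals the center. It follows that the $\ell$-branch has weight zero, since otherwise $\ell=0$ and $s=7$, where $W_1<B$.

Next we show that the targets $Y$ contribute nothing to $g_s$. If both wells have positive weight, this holds by Lemma 2(b), since both targets have formal gradient zero. If only one does, then the equation $g_{r_i'}=0$ says that the formal derivative of $|\cdot|$ at $r_i'-Y_i$ is zero, for every $i$. Thus
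$$
g_s=\omega_B+\sum_c\omega_c\,\varphi'_{t_c}(s), \tag{6}
$$
where $\omega_B,\omega_0,\omega_1$ are the weights and $\varphi'$ is a formal derivative. An open well has $s<10L+7$. So $g_s\ge0$, with equality if $s>7$. There are two cases.

1. *Some well with positive weight has $\theta\ge6$.* Suppose that its node $(t,v)$ has a successor. Then the other subcircuit reads that successor, has the same center, and has $\theta\in[-4,-3)$. By (5) its value is $-s-t-1<\varphi_t(s)$, which is impossible. So the node is a sink, and by Lemma 2(b) the other well is not open. If $\theta>6$, then $\varphi_t'=K-1$ and (6) is positive. Hence $\theta=6$, and this is the point named for the sink.

2. *Every well with positive weight has $\theta<6$.* Then each $\varphi'$ in (6) is at most $-1$, so $\omega_B>0$. A well with positive weight therefore has $\varphi_t(s)=s$, which requires $\theta<-6$. As $s\ge7$, its node is not the start. If it had a predecessor, the other subcircuit would read it and have a negative value, smaller than $B$. So this is the point named for a source.

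*The named points are critical and regular.* They lie in the interior of the box and have $s>8$, so the gate in $B$ is negative and $B=s$. By Lemma 2(b) the other well is not open. Hence the inner minimum is strict, and the other subcircuit drops out of $\tilde f$ and of the inputs of all relevant gates. In the open well all steps are saturated, the gates of the inner absolute values $|r_i|$ are nonzero, and the gate $(\tau-7)^+$ is negative.

So the relevant gates are the $2m$ gates in $||r_i|-1|$ and $|r'_i-Y_i|$, together with one more. For a sink, this is $(\theta-6)^+$. For a source, it is the gate of the outer minimum. The inputs of the first $2m$ gates have gradients equal to the register directions, up to sign. The input of the last gate has $s$-coefficient $1$ for a sink and $K+2$ for a source. This proves (R1).

Give slope $\frac12$ to the first $2m$ gates. Give the last gate slope $1/K$ for a sink, and slope $1/(K+2)$ for a source. Then $g=0$. For a sink, the values $b_i$ are $2K$ on the first $2m$ gates and $K$ on the last. For a source, they are $2K/(K+2)$ and $-1$. This proves criticality and (R2). ∎

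*Proof of Theorem 4.* The circuit has polynomial size. Apply Lemma 1 to it, which is possible by Lemma 3. A solution gives its critical point explicitly. Conversely, an approximation of the critical point to within $1/100$ reveals the label, the layer, and the sign of $\theta$, which tells a sink from a source. ∎

## 5 Impossibility of Isolation

We work in the usual decision-tree model. An EOPL instance with $L=2^n$ layers and $2^n$ labels is now a table with one record per position. The record says whether the position is a node and, if so, gives its two pointers.

A *call of depth $D$* is an ordered list of *candidates*. Each candidate has a decision tree that reads at most $D$ records and then accepts or rejects. We require that on every one-line instance some candidate is accepted. This describes every TFNP instance that a black-box reduction can produce, with the accepted candidates as its solutions. Reading a record directly is also a call, with exactly one accepted candidate.

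A *reduction to problems with fewer than $k$ solutions* is a randomized algorithm that adaptively makes calls and then outputs a position. If a call has fewer than $k$ accepted candidates, the answer must be one of them. Otherwise the answer may be anything, including $\bot$. We call such answers *legal*. The reduction has to succeed whichever legal answers it receives.

**Theorem 5.** *Let $2\le k\le2^{n/4}$. Consider a reduction to problems with fewer than $k$ solutions that makes $Q\le2^{n/8}$ calls of depth $D\le2^{n/8}$. There are an instance with $k$ lines and a legal way of answering the calls such that, with probability $1-O(2^{-n/4})$, the output is neither a sink nor a node outside the line of the start.*

The idea is that a verifier cannot tell which of $k$ parallel lines is connected to the start. A solution that depends on distant nodes therefore comes in $k$ versions.

*Proof.* We use a random instance $Z$. Line 1 is the line of the start, and runs through layers $1,\dots,L$. Lines $2,\dots,k$ run through layers $2,\dots,L$. In each layer $t\ge2$, independently, the $k$ lines receive distinct uniformly random labels.

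Let $\Delta=\lfloor(L-3)/Q\rfloor$ and $T_i=2+i\Delta$, so that $T_Q<L$. Let $Z_i$ be the one-line instance consisting of line 1, cut off at layer $T_i$.

We answer call $i$ with the first candidate whose tree accepts $Z_i$ without reading its last node. If there is no such candidate, we answer $\bot$. With these answers, call $i$ is determined by $Z_{i-1}$ and the coins of the reduction, and the final output is determined by $Z_Q$ and the coins. We fix the coins, and bound the probability that answer $i$ is illegal.

*Case 1: the answer is a candidate.* Its tree reads the same records in $Z$ as in $Z_i$, unless it reads a position that is a node of $Z$ but not of $Z_i$. Given $Z_i$, each position has this property with probability at most $k/2^n$. So the candidate is accepted on $Z$, except with probability $Dk/2^n$.

*Case 2: the answer is $\bot$.* We show that, except with small probability, $Z$ then has at least $k$ accepted candidates. For the analysis, choose $\lambda$ uniformly from $\{T_{i-1},\dots,T_i-1\}$. For $j\in[k]$, let $Z^j$ be the one-line instance that follows line 1 up to layer $\lambda$, and line $j$ from layer $\lambda+1$ on. Let $c_j$ be the first candidate of call $i$ that is accepted on $Z^j$.

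Given $Z_{i-1}$ and $\lambda$, the labels of $Z^j$ beyond layer $T_{i-1}$ are independent and uniform. So, given $Z_{i-1}$, the instance $Z^j$ is independent of $\lambda$. Consequently, the tree of $c_j$, run on $Z^j$, reads a position in layer $\lambda$ or $\lambda+1$ with probability at most $2D/\Delta$.

Given $Z^j$ and $\lambda$, the other labels in each layer are uniform among the remaining ones. So the tree reads a node of $Z$ that is not a node of $Z^j$ with probability at most $Dk/2^n$.

Suppose that neither event occurs for any $j$. Then each tree $c_j$ reads the same records in $Z$ as in $Z^j$, so $c_j$ is accepted on $Z$. Moreover, every node of $Z$ that it reads belongs to $Z^j$ and lies outside layers $\lambda$ and $\lambda+1$.

Assume that $c_j=c_{j'}$ for some $j\ne j'$. Every node of $Z$ read by this tree then belongs to both $Z^j$ and $Z^{j'}$, so it lies on line 1 before layer $\lambda$. The tree therefore also accepts $Z_i$ without reading its last node, and the answer would not have been $\bot$. Thus $c_1,\dots,c_k$ are distinct accepted candidates, and $\bot$ is legal.

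Summing over the calls, some answer is illegal with probability at most
$$
Q\Big(\frac{Dk}{2^n}+\frac{2Dk}{\Delta}+\frac{Dk^2}{2^n}\Big)=O(2^{-n/4}).
$$
If this happens, we give arbitrary legal answers from that call on. Finally, given $Z_Q$, a fixed position is a sink or a node outside line 1 with probability at most $k/2^n$. The theorem follows by averaging over $Z$. ∎

## 6 Open Problems

Theorem 2 gives hardness but not completeness. Does computing the unique symmetric equilibrium of a symmetric common-payoff game lie in PromiseUEOPL, or does it define a larger class?

Our quadratic programs rely on squared variables. It would be interesting to know whether network coordination games, whose potentials are multilinear, remain hard when they have a unique mixed equilibrium.

Finally, Theorem 5 concerns black-box reductions only. Can UPPAD be separated from PPAD under a plausible cryptographic assumption?
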